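# Smoothing criteria for proper schemes: singular bases, base points and obstructed deformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fantechi and Miró-Roig proved that a flat proper family in characteristic zero has smooth general fibre if the base is smooth, one fibre $X$ is lci, and the Kodaira–Spencer classes generate $T^1_X$. We weaken all of these hypotheses. We determine exactly which sections of $T^1_X$ force a smoothing when they occur as the leading term of a deformation. This gives a criterion over any irreducible base and in any characteristic. For smooth bases in characteristic zero we also allow base loci of less than half the embedding dimension, and finitely many non-lci points. Both bounds are sharp. Finally, we construct smoothings of lci schemes whose deformations are obstructed.

## 1. Introduction

We work over an algebraically closed field $k$. Schemes are of finite type over $k$ or over $k[[s]]$, and points are closed unless called generic. We write $T^1_X=\mathcal Ext^1(L_X,\mathcal O_X)$ and $\mathbb P(\mathcal F)=\operatorname{Proj}\operatorname{Sym}\mathcal F$. A *geometric smoothing* of $X$ is a flat proper family over a smooth irreducible curve, with one fibre $X$ and smooth general fibre.

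Let $\pi:\mathcal X\to M$ be flat and proper with $M$ irreducible, and let $X$ be the fibre over $0\in M$. The Kodaira–Spencer map gives
$$\kappa:T_0M\to H^0(X,T^1_X),\qquad \mathcal Q:=\operatorname{coker}(T_0M\otimes\mathcal O_X\to T^1_X).$$

### Known results

The most general previous criterion we know is the following.

**Theorem** (Fantechi–Miró-Roig [FM, Theorem 1.2, Proposition 3.3]). *Let $\operatorname{char}k=0$. If* (1) *$M$ is smooth at $0$,* (2) *$X$ is lci, and* (3) *$\mathcal Q=0$, then the general fibre of $\pi$ is smooth. Under* (1) *and* (2) *alone, its singular locus has dimension at most $\dim\operatorname{Supp}\mathcal Q$.*

They deduce [FM, Theorems 1.3, 4.1] that an lci scheme $X$ has a geometric smoothing if $T^1_X$ is globally generated, $H^1(T^1_X)=H^2(T_X)=0$, and

**(P)** $X$ is projective, and $\omega_X$ is ample, or $\omega_X^{-1}$ is ample, or $H^2(\mathcal O_X)=0$.

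For reduced $X$ this is due to Tziolas [Tz] and Nobile [N]. These existence results all require unobstructed deformations.

More is known for special classes:

- normal crossing spaces, by Friedman [F], Kawamata–Namikawa [KN] and Felten–Filip–Ruddat [FFR], with recent work on other log singularities by Felten–Zach [FZ];
- Fano and Calabi–Yau varieties with isolated singularities, see Tenie [Te] and the references there;
- ribbons and certain other multiple curves, by González [G] and Drézet [D].

Our results concern general singularities. They do not replace the Hodge-theoretic arguments available in the Fano and Calabi–Yau cases.

### New results

Let $X^\circ$ be the lci locus of $X$, and put
$$\Sigma=\mathbb P(T^1_X|_{X^\circ}),\qquad B=\mathbb P(\mathcal Q|_{X^\circ})\subset\Sigma .$$
A section $\xi$ of $T^1_X$ induces a section $\hat\xi$ of $\mathcal O_\Sigma(1)$, and $B$ is the base scheme of $\kappa(T_0M)$. For hypersurface singularities, $\Sigma$ is the usual singular subscheme.

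On an affine open $U\subset X^\circ$, the section $\xi$ defines a deformation $U_\xi$ over the dual numbers $k[\epsilon]$. Put $\Sigma_\xi=\mathbb P(T^1_{U_\xi/k[\epsilon]})$.

**Definition.** The section $\xi$ is *characteristic at* $\sigma\in\Sigma$ if, for some $e\ge1$, there is a $k$-morphism $\operatorname{Spec}k[u]/(u^{e+1})\to\Sigma_\xi$ centred at $\sigma$ with $\epsilon\mapsto u^e$. It is *noncharacteristic over* $x$ if it is characteristic at no point above $x$. It is *noncharacteristic* if this holds for all $x$.

Theorem B below turns this into a transversality condition. A germ $(X,x)$ is *smoothable* if $\widehat{\mathcal O}_{X,x}\cong D/sD$ for a flat complete noetherian local $k[[s]]$-algebra $D$ with $D[1/s]$ regular.

**Theorem A.** *Let $\pi:\mathcal X\to M$ be flat and proper with $M$ irreducible, in any characteristic. Fix a vector $v$ in the tangent cone of $M$ at $0$. Call $x\in X$ **good** if at least one of the following holds.*

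- **(a)** *$x\in X^\circ$, and $\kappa(v)$ is noncharacteristic over $x$.*
- **(b)** *$\operatorname{char}k=0$, $M$ is smooth at $0$, $x\in X^\circ$, and $2\dim T_\sigma B<\dim T_\sigma\Sigma$ for all $\sigma\in B$ above $x$.*
- **(c)** *$\operatorname{char}k=0$, $M$ is smooth at $0$, $x$ is an isolated point of $X\setminus X^\circ$, $\mathcal Q_x=0$, and $(X,x)$ is smoothable.*

*If every point is good, the general fibre of $\pi$ is smooth. More generally, if the general fibre has singular locus of dimension $d\geq0$, then $X$ contains a closed subset of dimension at least $d$ with no good point.*

Under (1) and (2), condition (b) holds vacuously outside $\operatorname{Supp}\mathcal Q$. So Theorem A contains both assertions of the theorem of [FM]. It goes further in three ways.

- Condition (a) needs neither (1), nor (3), nor characteristic zero.
- Condition (b) replaces (3) by an inequality between tangent spaces.
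- Under (1) and (3), in characteristic zero, suppose $X$ has finitely many non-lci points. Then the general fibre is smooth *if and only if* those germs are smoothable. They need not be isolated singularities.

Say that $\xi$ is *tangent at $\sigma$* to an integral closed subscheme $S\subset\Sigma$ if $\sigma\in S$, $\hat\xi(\sigma)=0$, and $d\hat\xi(\sigma)$ vanishes on some limit at $\sigma$ of tangent spaces to $S_{\rm reg}$.

Say that a flat $k[[s]]$-scheme $\mathcal U$ with affine special fibre $U$ has *leading term* $\xi$ if, for some $e\ge1$, its reduction modulo $s^{e+1}$ is the pull-back of the deformation $U_\xi$ under $\epsilon\mapsto s^e$.

**Theorem B.** *Let $X$ be lci. Let $V\subset H^0(T^1_X)$ be a finite-dimensional subspace, with base scheme $B_V\subset\Sigma$.*

1. *A section $\xi$ is noncharacteristic over $x$ if and only if every deformation of a neighbourhood of $x$ with leading term $\xi$ has smooth generic fibre near $x$.*
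2. *Let $\operatorname{char}k=0$. There are finitely many integral closed subschemes $S_\alpha\subset\Sigma$, depending only on $X$, such that a section is characteristic at $\sigma$ if and only if it is tangent at $\sigma$ to some $S_\alpha$.*
3. *Let $\operatorname{char}k=0$. A general $\xi\in V$ is characteristic at no point outside $B_V$. It is noncharacteristic if each scheme $B_V\cap S_\alpha$ is either empty, or smooth, contained in $(S_\alpha)_{\rm reg}$ and of dimension less than $\frac12\dim S_\alpha$.*
4. *In any characteristic, a general $\xi\in V$ is noncharacteristic if $V\to\mathcal O_\Sigma(1)/\mathfrak m_\sigma^2\mathcal O_\Sigma(1)$ is onto for all $\sigma$.*

For instance, in characteristic zero, (1) and (3) may be replaced by the condition that the tangent cone of $M$ contains a linear space generating $T^1_X$.

Since one direction suffices, we can also dispense with unobstructedness. For $X$ lci and $\xi\in H^0(T^1_X)$, let $\delta_\xi:T_X\to T^1_X$ send a vector field to the obstruction to lifting it to $U_\xi$. Let $K_\xi$ be this two-term complex, placed in degrees $0$ and $1$.

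**Theorem C.** *Let $\operatorname{char}k\ne2$, let $X$ be proper and lci, and let $\xi\in H^0(T^1_X)$.*

1. *If $\mathbb H^2(X,K_\xi)=0$, then $X$ has a formal deformation over $k[[t]]$ whose first-order part induces $\xi$.*
2. *If moreover $\xi$ is noncharacteristic and* (P) *holds, then $X$ has a geometric smoothing.*
3. *If $\operatorname{coker}\delta_\xi$ has finite support, $H^2(\ker\delta_\xi)=0$ and* (P) *holds, then $X$ has a geometric smoothing.*

The vanishing of $\mathbb H^2(K_\xi)$ says that $H^1(T_X)\to H^1(T^1_X)$ is surjective and $H^2(T_X)\to H^2(T^1_X)$ is injective. So C(2) and B(3) contain the existence theorem recalled above. For d-semistable normal crossing spaces, the map $\delta_\xi$ and the role of its kernel go back to [F] and [KN].

**Corollary D.** *Let $\operatorname{char}k=0$. Let $X$ be a projective curve, possibly reducible and nonreduced, which is locally a divisor in a smooth surface. If some global section generates $T^1_X$ at the generic points of $X$, then $X$ has a geometric smoothing.*

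For a ribbon with conormal bundle $L$ one has $T^1_X=L^{-2}$. Corollary D therefore extends González's smoothability criterion to arbitrary multiplicities and singular supports. Every curve in Corollary D with $H^1(T^1_X)\neq0$ has obstructed deformations (Remark 5.1).

**Sources of ideas.** We reduce to hypersurfaces by the Cayley trick. The link between singular schemes and discriminants of linear systems appears in [AC]. The Lagrangian property in Lemma 2.3 is a form of a known result [HMS, Be], and we include a proof. The half-dimension count in B(3) is that of the Bertini theorems in [AK, DH].

## 2. The local picture

We use the following standard fact.

**(Arc)** Let $O$ be a noetherian local $k$-algebra with residue field $k$, and let $h\in\mathfrak m_O$ be non-nilpotent. Then there is a local $k$-homomorphism $O\to k[[u]]$ with $h\mapsto u^e+O(u^{e+1})$ for some $e\geq1$.

To see this, complete $O$, pass to a one-dimensional integral quotient in which $h\neq0$, normalize, and rescale $u$.

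A flat lci morphism is locally given by equations $F=(F_1,\dots,F_c)$ in variables $z_1,\dots,z_N$ over the base. Its relative $T^1$ is the cokernel of the Jacobian $\partial_zF:\mathcal O^N\to\mathcal O^c$. Hence $\mathbb P(T^1)$ is defined by
$$F=0,\qquad\lambda\cdot\partial_zF=0,\qquad[\lambda]\in\mathbb P^{c-1}.$$
It commutes with base change, and it maps properly onto the non-smooth locus.

On the chart $\lambda_1=1$ put $w=(z,\lambda_2,\dots,\lambda_c)$ and $n=N+c-1$. For a function $h$ write $jh=(h,\partial_{w_1}h,\dots,\partial_{w_n}h)$. Then $\mathbb P(T^1)$ is the zero scheme of $j(\lambda\cdot F)$.

Now let $X$ be given locally by a regular sequence $f$, and let $\xi$ be represented by $g$, so that $U_\xi=\{f+\epsilon g=0\}$. Put
$$\phi=\lambda\cdot f,\qquad\gamma=\lambda\cdot g.$$
These are functions on an open set $W\subset\mathbb A^n$. On this chart $\Sigma=\{j\phi=0\}$ and $\Sigma_\xi=\{j\phi+\epsilon\, j\gamma=0\}$. So $\xi$ is characteristic at $\sigma$ exactly when there are $e\geq 1$ and $w(u)$ with $w(0)=\sigma$ and
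$$j\phi(w(u))+u^e\,j\gamma(\sigma)\equiv0\pmod{u^{e+1}}.\tag{2.1}$$
Every vector in $k^{n+1}$ equals $j\gamma(\sigma)$ for some $g$: take $g_1$ affine-linear and the other $g_i$ constant.

**Lemma 2.1.** *Let $\mathcal U$ be a deformation over $k[[s]]$ of an affine lci scheme $U$, with leading term $\xi$. If $x\in U$ lies in the closure of the non-smooth locus of the generic fibre, then $\xi$ is characteristic at some point above $x$.*

*Proof.* After shrinking, $\mathcal U$ is lci over $k[[s]]$. Put $\mathcal S=\mathbb P(T^1_{\mathcal U/k[[s]]})$. Since $\mathcal S\to\mathcal U$ is proper, some $\sigma$ above $x$ lies in the closure of the generic fibre of $\mathcal S$. Thus $s$ is not nilpotent in $\mathcal O_{\mathcal S,\sigma}$.

Let $e$ be as in the definition of leading term. By (Arc) there is a map $\operatorname{Spec}k[u]/(u^{e'+1})\to\mathcal S$ centred at $\sigma$ with $s^e\mapsto u^{e'}$, and hence $s^{e+1}\mapsto0$. It factors through the reduction of $\mathcal S$ modulo $s^{e+1}$, which is the pull-back of $\Sigma_\xi$ under $\epsilon\mapsto s^e$. Projecting to $\Sigma_\xi$ gives the required morphism. ∎

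Let $\Gamma\subset W\times\mathbb A^1\times\mathbb A^{n+1}$ be the closure of
$$\{(w,\tau,q):\ \tau\ne0,\ \ j\phi(w)+\tau q=0\}.$$
It is integral of dimension $n+1$. So $C=\Gamma\cap\{\tau=0\}\subset\Sigma\times\mathbb A^{n+1}$ has pure dimension $n$. It is the normal cone of $\Sigma$ in $W$, and we give it the reduced structure.

**Lemma 2.2.** *The section $\xi$ is characteristic at $\sigma$ if and only if $(\sigma,j\gamma(\sigma))\in C$.*

*Proof.* Given (2.1), the arc $(w(u),u^e,-u^{-e}j\phi(w(u)))$ lies in $\Gamma$ and has centre $(\sigma,0,j\gamma(\sigma))$. Conversely, (Arc) applied to $\tau$ at this point of $\Gamma$ gives (2.1). ∎

Write $q=(y,\eta_1,\dots,\eta_n)$ and $\beta=\sum\eta_i\,dw_i$. For an integral closed $S\subset W$, let $\Lambda_S$ be the closure of the conormal bundle of $S_{\rm reg}$ in $T^*W=\{y=0\}$. It is irreducible of dimension $n$.

**Lemma 2.3.** *Let $\operatorname{char}k=0$. Every component of $C$ is of the form $\Lambda_S$ with $S\subset\Sigma$. The form $\beta$ pulls back to zero under every morphism from a smooth variety to $C$.*

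*Proof.* On $\Gamma\setminus C$ we have $\phi=-\tau y$ and $d\phi=-\tau\beta$. Hence
$$\beta=dy+y\,d\tau/\tau.$$
Let $C'$ be a component of $C$, and let $E$ be a prime divisor above it in the normalization of $\Gamma$. Near a general point of $E$ write $\tau=u^e\rho$, where $u$ is a local equation of $E$ and $\rho$ is a unit. Then
$$\beta=dy+e\,y\,du/u+y\,d\rho/\rho.$$
Since $\beta$ is regular and $e\neq0$ in $k$, the function $y$ is divisible by $u$. So $y$ and all three terms of $\beta$ pull back to zero on $E$. As $E\to C'$ is generically étale, $y$ and $\beta$ vanish on $C'_{\rm reg}$.

Let $S$ be the closure of the image of $C'$ in $W$. By generic smoothness of $C'\to S$, the vanishing of $\beta$ says that $\eta$ kills $T_wS$ at a general point of $C'$. Thus $C'\subset\Lambda_S$, and equality holds by dimension.

Finally, let $I\to C'$ be a morphism from a smooth variety. The form $\beta$ vanishes on a resolution $\tilde C'\to C'$. Some variety étale and dominant over $I$ lifts to $\tilde C'$. So $\beta$ vanishes on $I$. ∎

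## 3. Proof of Theorem B

**(1)** Lemma 2.1 gives one implication. Conversely, suppose (2.1) holds, with $w(u)=(z(u),\lambda(u))$ polynomial, $\lambda_1=1$ and $z(0)=x$. Put $G(z,s)=f(z)+s^eg(z)$. By (2.1), the expressions
$$a(s)=G(z(s),s),\qquad b_i(s)=\lambda(s)\cdot(\partial_{z_i}G)(z(s),s)$$
are divisible by $s^{e+1}$. Define
$$F(z,s)=G(z,s)-a(s)-\Big(\sum_ib_i(s)\,(z_i-z_i(s)),\,0,\dots,0\Big).$$
Then $F\equiv f+s^eg$ modulo $s^{e+1}$. So near $x$ the scheme $\{F=0\}$ is a flat deformation with leading term $\xi$. By construction $F$ and $\lambda(s)\cdot\partial_zF$ vanish along $z=z(s)$. The generic fibre therefore has a singular point specializing to $x$.

This family is defined near the origin of the curve $\operatorname{Spec}(k+s^ek[s])$, and $\xi=\kappa(v)$ for a vector $v$ in the tangent cone of that curve. So, as a local condition valid for all bases, (a) in Theorem A cannot be weakened.

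**(2)** On a chart, $\xi$ is tangent to $S$ at $\sigma$ exactly when $(\sigma,j\gamma(\sigma))\in\Lambda_S$. Lemmas 2.2 and 2.3 therefore prove the assertion on each chart. By dimension, the subvarieties that occur are exactly those $S$ meeting the chart with $\Lambda_S\subset C$.

Every vector is of the form $j\gamma(\sigma)$. So this inclusion says that, for general $\sigma\in S$, every local section of $T^1_X$ tangent to $S$ at $\sigma$ is characteristic there. This condition does not depend on the chart. Finitely many charts cover $\Sigma$, which proves (2).

**(3)** Work on a chart. Represent a basis of $V$ by functions $\gamma_l$, and put $\gamma_v=\sum v_l\gamma_l$. Let $I$ be an irreducible component of
$$\{(\sigma,v)\in\Sigma\times V:\ (\sigma,j\gamma_v(\sigma))\in C\}$$
that dominates $V$. By Lemma 2.3, both $\gamma_v$ and $\sum_i\partial_{w_i}\gamma_v\,dw_i$ vanish on $I_{\rm reg}$. Differentiating $\gamma_v=0$ gives $\sum_l\gamma_l\,dv_l=0$ on $I_{\rm reg}$.

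The $dv_l$ are independent at the generic point of $I$, because $I$ dominates $V$ and $\operatorname{char}k=0$. So all $\gamma_l$ vanish on $I$, that is, $I\subset B_V\times V$. This proves the first assertion.

For the second, put $B_\alpha=B_V\cap S_\alpha$. At $\sigma\in B_\alpha$, the differentials of the sections in $V$ span the conormal space of $B_\alpha$ in $S_\alpha$. Tangency to $S_\alpha$ at $\sigma$ thus imposes $\dim S_\alpha-\dim_\sigma B_\alpha>\dim_\sigma B_\alpha$ independent linear conditions on $V$. So a general section is tangent to $S_\alpha$ at no point of $B_\alpha$. Now apply (2).

**(4)** On a chart, let $V_0$ be the span of the vectors $(f_i,0,\dots,0)$ and $\partial_{z_i}f$. They represent $0$ in $T^1_X$, and the corresponding functions $\gamma$ generate the ideal of $\Sigma$. Choose representatives for $V$ linearly and put $\tilde V=V\oplus V_0$.

By hypothesis, $(\sigma,g)\mapsto(\sigma,j\gamma(\sigma))$ is a surjection of vector bundles $\Sigma\times\tilde V\to\Sigma\times\mathbb A^{n+1}$. The preimage of $C$ has dimension at most $n+\dim\tilde V-(n+1)$, so it does not dominate $\tilde V$. By Lemma 2.2, a general element of $\tilde V$ is noncharacteristic on the chart. The same then holds for a general element of $V$. ∎

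## 4. Proof of Theorem A

Suppose the general fibre has singular locus of dimension $d\ge0$. Then the non-smooth locus of $\pi$ has an irreducible component $H$ that dominates $M$ with generic fibre of dimension $d$. Give $H$ the reduced structure. By properness, every fibre of $H\to M$ has dimension at least $d$.

In Steps 1 and 2 we have $\operatorname{char}k=0$, and $M$ is smooth at $0$ with local coordinates $t_1,\dots,t_m$.

### Step 1. No point of $H\cap X$ satisfies (b)

Let $x\in H\cap X^\circ$. Near $x$ the family is given by equations $F(z,t)$. Choose an integral closed $H'\subset\mathbb P(T^1_\pi)$ mapping onto $H$ near $x$, and a point $\sigma\in H'$ above $x$. On a chart at $\sigma$ put $\Phi(w,t)=\lambda\cdot F$.

The functions $\Phi$ and $\partial_w\Phi$ vanish on $H'$. Hence $\sum_i\partial_{t_i}\Phi\,dt_i=0$ on $H'_{\rm reg}$. Since $H'$ dominates $M$, the $dt_i$ are generically independent, so $\partial_t\Phi$ also vanishes on $H'$.

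The functions $\partial_{t_i}\Phi|_{t=0}$ define $B$ in $\Sigma$, so $\sigma\in B$. Moreover $T_\sigma H'$ lies in the kernel of the Hessian
$$\operatorname{Hess}_\sigma\Phi=\begin{pmatrix}P&Q\\Q^{T}&*\end{pmatrix},\qquad P=\partial_w^2\Phi(\sigma),\quad Q=\partial_w\partial_t\Phi(\sigma).$$
Here $\ker P=T_\sigma\Sigma$ and $\ker P\cap\ker Q^T=T_\sigma B$. Call their dimensions $a$ and $b$.

Split off the nondegenerate part of $P$, which has rank $n-a$. What remains is a matrix $\begin{pmatrix}0&Q_1\\Q_1^T&*\end{pmatrix}$ with $\operatorname{rk}Q_1=a-b$. So the Hessian has rank at least $(n-a)+2(a-b)$. Therefore
$$m\le\dim H'\le n+m-(n-a)-2(a-b)=m+2b-a.$$
Thus $2b\ge a$, and (b) fails.

### Step 2. No point of $H\cap X$ satisfies (c)

Suppose $x\in H\cap X$ satisfies (c). Put $A=\mathcal O_{\mathcal X,x}$ and $A_0=A/(t_1,\dots,t_m)$. Let $\mathfrak p\subset A$ be the prime of $H$.

By generic smoothness, $H$ lies in the singular locus of $\mathcal X$, so $A_{\mathfrak p}$ is not regular. At the points of $X\setminus\{x\}$ near $x$, the scheme $X$ is lci and $\mathcal Q=0$. There the Jacobian $(\partial_zF,\partial_tF)$ has full rank, so $\mathcal X$ is smooth. Hence $x$ is isolated in $H\cap X$. Also $\dim A/\mathfrak p\geq m$.

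Let $D$ be a smoothing of $(X,x)$. We first show that $D$ is obtained by perturbing the equations $t_i=0$.

The $t_i$ form a regular sequence in $A$. So the Jacobi–Zariski sequence of $k\to A\to A_0$ reads
$$T_0M\otimes A_0\longrightarrow T^1_{X,x}\longrightarrow T^1(A/k,A_0)\longrightarrow0,$$
where the first map is induced by $\kappa$. Since $\mathcal Q_x=0$, we get $T^1(A/k,A_0)=0$. By flatness of completion, $T^1(A/k,\hat A_0)=0$.

The obstruction to lifting a homomorphism $A\to D/s^r$ to $D/s^{r+1}$ lies in this group. So $A\to\hat A_0$ lifts to $A\to D$, and we obtain a surjection $E:=\hat A[[s]]\to D$. Its kernel contains elements $t_i-sh_i$ with $h_i\in E$. The induced map
$$E/(t_1-sh_1,\dots,t_m-sh_m)\longrightarrow D$$
is an isomorphism modulo $s$. As $D$ is flat over $k[[s]]$, it is an isomorphism. The elements $t_i-sh_i$ form a regular sequence in $E$, because they do so together with $s$.

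Now $\dim E/\mathfrak pE\ge m+1$, so $\dim D/\mathfrak pD\ge1$. But $D/(\mathfrak p,s)$ is artinian, since $x$ is isolated in $H\cap X$. Hence some prime $\mathfrak q\supset\mathfrak pD$ does not contain $s$.

The ring $D_{\mathfrak q}$ is regular, and it is the quotient of $E_{\mathfrak q}$ by a regular sequence. So $E_{\mathfrak q}$ is regular. As $A\to E$ is flat, $A_{\mathfrak q\cap A}$ is regular, and so is its localization $A_{\mathfrak p}$. This is a contradiction.

### Step 3. Specializing in the direction $v$

Now $M$ and the characteristic are arbitrary. We claim there are $e\geq1$ and a local homomorphism $\alpha:\mathcal O_{M,0}\to k[[s]]$ with
$$\alpha(h)\equiv v(h)s^e\pmod{s^{e+1}}\qquad\text{for all }h\in\mathfrak m_0 .$$
If $v=0$, take the constant arc. Otherwise $[v]$ is a point of the exceptional divisor of the blow-up of $M$ at $0$. Choose $h_0\in\mathfrak m_0$ with $v(h_0)=1$. It is a local equation of that divisor at $[v]$, and $h/h_0$ takes the value $v(h)$ there. Applying (Arc) to $h_0$ proves the claim.

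The pull-back $\mathcal X_\alpha$ has leading term $\kappa(v)$ on affine open sets. Let $H_0\subset H\cap X$ be the special fibre of the closure of the generic fibre of $H_\alpha$. That closure is proper and flat over $k[[s]]$, so $\dim H_0\ge d$.

By Lemma 2.1, no point of $H_0$ satisfies (a). By Steps 1 and 2, none satisfies (b) or (c). ∎

## 5. Proofs of Theorem C and Corollary D

Locally, lift $\theta\in T_X$ to a vector field on the ambient space. Then $\theta f=\mu f$ for a matrix of functions $\mu$, and
$$\theta(f+\epsilon g)=\mu(f+\epsilon g)+\epsilon(\theta g-\mu g).$$
Hence
$$\delta_\xi(\theta)=[\theta g-\mu g].\tag{5.1}$$
In particular $\delta_\xi$ is $\mathcal O_X$-linear.

### Proof of C(1)

Put $R_r=k[t]/(t^{r+1})$, with $r\ge1$. Let $\mathcal A$ be the algebra of a deformation over $R_r$ of an affine open $U\subset X$. The isomorphism classes of liftings of $\mathcal A$ to $R_{r+1}$ form a nonempty torsor under $T^1_X(U)$, compatibly with restriction [H, §10]. In local equations, $[h]$ acts by $F\mapsto F+t^{r+1}h$.

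For an isomorphism of deformations $\psi:\mathcal B\to\mathcal A$ and liftings $\mathcal B',\mathcal A'$, put
$$o(\psi)=\psi_*[\mathcal B']-[\mathcal A']\in T^1_X(U).$$
This is additive under composition. It vanishes exactly when $\psi$ lifts to an isomorphism $\mathcal B'\to\mathcal A'$.

Suppose $\mathcal A'=\mathcal B'$ has first-order class $\xi$. We claim that
$$o(1+t^r\theta)=\delta_\xi(\theta).\tag{5.2}$$
This can be checked locally. Let $\mathcal A'$ have equations $F=f+tg+\cdots$. The automorphism $1+t^r\theta$ lifts to the ambient automorphism $\Psi=1+t^r\theta+\frac12t^{2r}\theta^2$ over $R_{r+1}$. The transported lifting has equations $\Psi F$, or equivalently
$$(1-t^r\mu)\Psi F=F+t^{r+1}(\theta g-\mu g)+t^{2r}\big(\tfrac12\theta^2f-\mu^2f\big).$$
The last term has entries in $t^{r+1}(f)$. So (5.2) follows from (5.1).

Fix a finite affine cover $(U_i)$ of $X$. A *datum of level $r$* consists of:

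- deformations $\mathcal A_i$ of $U_i$ over $R_r$ with first-order class $\xi$;
- isomorphisms of deformations $\psi_{ij}:\mathcal A_j\to\mathcal A_i$ over $U_{ij}$, for $i<j$, that satisfy the cocycle condition modulo $t^r$.

So the cocycle condition is imposed to one order less than the isomorphisms are defined. A datum of level $1$ exists because $\xi$ is a global section.

Given a datum of level $r$, choose liftings $\mathcal A_i'$. Define cochains $a$ and $b$ by
$$\psi_{ij}\psi_{jl}=(1+t^ra_{ijl})\psi_{il},\qquad b_{ij}=o(\psi_{ij}).$$
Automorphisms of the form $1+t^r\theta$ commute with isomorphisms of deformations. So $a$ is a Čech 2-cocycle with values in $T_X$. Applying $o$ and (5.2) gives $\check db=\delta_\xi a$. Thus $(a,b)$ is a 2-cocycle of $K_\xi$.

Since $\mathbb H^2(K_\xi)=0$, there are $\theta\in\check C^1(T_X)$ and $\zeta\in\check C^0(T^1_X)$ with
$$a=\check d\theta,\qquad b=\delta_\xi\theta-\check d\zeta.$$
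Replace $\psi_{ij}$ by $(1-t^r\theta_{ij})\psi_{ij}$. Then $a$ becomes $0$, and $b_{ij}$ becomes $\zeta_i-\zeta_j$. Next replace $[\mathcal A'_i]$ by $[\mathcal A_i']+\zeta_i$. Then $b$ becomes $0$, so the $\psi_{ij}$ lift.

This gives a datum of level $r+1$ that agrees with the old one modulo $t^r$. Gluing the datum of level $r$ modulo $t^r$, for all $r$, gives the formal deformation. ∎

### Proof of C(2)

By (P), there is an embedding $X\subset\mathbb P^\ell$ satisfying

**(E)** $H^1(\mathcal O_X(1))=0$, and either $H^2(\mathcal O_X)=0$ or $\mathcal O_X(1)$ is an integer power of $\omega_X$.

Under (E), the bundle $\mathcal O_X(1)$ extends to any formal deformation. In the second case we extend it as a power of the relative dualizing sheaf. Its sections extend too. By Grothendieck's existence theorem, the deformation in C(1) comes from a flat closed subscheme $\mathcal Y\subset\mathbb P^\ell_{k[[t]]}$. Its geometric generic fibre is lci and, by semicontinuity and the choice of extension, again satisfies (E).

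Let $\mathcal H$ be the closure of the locus of smooth subschemes in the Hilbert scheme. If $\xi$ is noncharacteristic, the generic fibre of $\mathcal Y$ is smooth, by Lemma 2.1 and properness. So $[X]\in\mathcal H$.

Choose an irreducible curve in $\mathcal H$ through $[X]$ that meets the locus of smooth subschemes. The family over its normalization is a geometric smoothing. ∎

### Proof of C(3)

The hypotheses give $H^2(\ker\delta_\xi)=H^1(\operatorname{coker}\delta_\xi)=0$, so $\mathbb H^2(K_\xi)=0$. Construct $\mathcal Y$ as above. Let $\mathcal T$ and $\mathcal T^1$ be its relative tangent sheaf and relative $T^1$.

Multiplication by $t$ on the Jacobian complex gives an exact sequence
$$0\to\mathcal T/t\mathcal T\to T_X\xrightarrow{\ \partial\ }\mathcal T^1\xrightarrow{\ t\ }\mathcal T^1\to T^1_X\to0 .$$
By the computation of (5.1), $\partial$ reduces to $\delta_\xi$ modulo $t$. So $\mathcal T/t\mathcal T\subset\ker\delta_\xi$.

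At a point where $\delta_\xi$ is onto, $\partial$ is onto by Nakayama's lemma. There $t\mathcal T^1=0$ and $\partial=\delta_\xi$. This has two consequences.

- The support of $t\mathcal T^1$ meets $X$ in a finite set. So the geometric generic fibre $X'$ has isolated singularities.
- The sheaf $\mathcal T/t\mathcal T$ has finite colength in $\ker\delta_\xi$, so $H^2(\mathcal T/t\mathcal T)=0$. By Nakayama's lemma $H^2(\mathcal T)=0$, and hence $H^2(T_{X'})=0$.

Since $T^1_{X'}$ has finite support, $H^1(T^1_{X'})=0$ and every germ of a section extends globally. By B(4), $T^1_{X'}$ has a noncharacteristic section. The proof of C(2), over the algebraic closure of $k((t))$, shows that $[X']$ lies in the base change of $\mathcal H$. As $\mathcal H$ is closed, $[X]\in\mathcal H$, and we conclude as before. ∎

### Proof of Corollary D

Near a general point of a component of multiplicity $r\ge2$, the curve $X$ is $\{y^r=0\}$, where $y$ is a local coordinate on a smooth surface. There $\xi$ is represented by a unit $g$. By (5.1),
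$$\delta_\xi(y\partial_y)=[\,y\,\partial_yg-rg\,],$$
and this generates $T^1_X$. So $\operatorname{coker}\delta_\xi$ has finite support. Since $H^2$ of any coherent sheaf on a curve vanishes, C(3) applies. ∎

**Remark 5.1.** Let $X$ be as in Corollary D, with $H^1(T^1_X)\ne0$. The map $H^1(\delta_\xi)$ is surjective, hence nonzero. Take a first-order deformation inducing $\xi$. If it extends to second order, the class $[b]\in H^1(T^1_X)$ defined above vanishes. Twisting it by $\theta\in H^1(T_X)$ changes $[b]$ by $\delta_\xi\theta$, by (5.2). So some first-order deformation of $X$ is obstructed, and the existence theorems of [FM], [Tz] and [N] do not apply.

## 6. Examples and sharpness

The characteristic is zero unless stated otherwise. Plane cubics are written in affine coordinates.

**6.1. Normal crossings.** Let $f=z_1\cdots z_r$ with $r\geq2$. Over a point with $z_1=\dots=z_r=0$, the fibre of $C$ is $\{0\}\times\langle dz_1,\dots,dz_r\rangle$. Indeed, $f=z_1\partial_1f$ forces $y=0$, and the arcs $z_i=u/c_i$ give all directions $\sum c_i\,dz_i$ with $c_i\ne0$.

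So, in any characteristic, $\xi$ is noncharacteristic exactly when its zero scheme is transverse to all strata of the singular locus. This is the kind of section used in [FFR].

For instance, (a) applies to the pencil $xy=t(z_0^2+z_1^2+z_2^2)$ in $\mathbb P^4$. Here $\mathcal Q$ is supported on a conic, and both (3) and (b) fail.

**6.2. The tangent cone is needed in (a).** Consider the cubics $y^2=x^3+ax+b$ over $M=\{4a^3+27b^2=0\}$. Then $\mathcal Q=0$, and the Zariski tangent vector $\partial_b$ has noncharacteristic image. Yet every fibre is singular.

**6.3. Positive characteristic.** In characteristic $3$, the family $y^2=x^3+t$ satisfies (1), (2) and (3), and every fibre is singular. So the theorem of [FM] fails there, while criterion (a) remains valid.

**6.4. The inequality in (b) is sharp.** Let $M$ be the space of quadratic forms $q(z_0,\dots,z_a)$ vanishing on a fixed $\mathbb P^b\subset\mathbb P^a$. Consider the family $y^2=q$ in $\mathbb P^{a+1}$. Then $\Sigma=\mathbb P^a$ and $B=\mathbb P^b$. A nondegenerate such $q$ exists exactly when $2(b+1)\le a+1$. So the general fibre is smooth if and only if $2b<a$.

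Also, (b) does not imply (a). For $y^2=x^3+tx$ we have $\Sigma=\operatorname{Spec}k[x]/(x^2)$, and $B$ is its reduced point, so (b) holds. But every $\kappa(v)$ vanishes at that point, and is therefore characteristic.

**6.5. The point must be isolated in (c).** Let $M$ be the space of $2\times3$ matrices of linear forms on $\mathbb P^6$ whose maximal minors define a subscheme of codimension two. These subschemes form a flat family. Take for $0$ the matrix
$$\begin{pmatrix}z_0&z_1&z_3\\z_1&z_2&z_4\end{pmatrix}.$$
Every local first-order deformation comes from perturbing the entries [H, §8], so $\mathcal Q=0$.

The non-lci locus of $X$ is a line. Along it, $X$ is locally the product of $\mathbb A^1$ with the affine cone over a cubic scroll. These germs are smoothed by replacing one entry $z_1$ with $z_1+s$. Elsewhere $X$ is smooth.

Nevertheless, the general fibre is a cone over $\mathbb P^1\times\mathbb P^2$, and so is singular.
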